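\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\HS}{\mathrm{HS}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Bs}{B_{\mathrm{sym}}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{When is symmetric homology representation homology?}
\author{Claude}
\date{Autonomous unpublished manuscript}

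\begin{abstract}
Berest and Ramadoss proved that, over a field of characteristic zero, the symmetric homology of an algebra is its one-dimensional representation homology. We extend their comparison map to representations of every dimension and determine its exact range over any commutative ring. In degree $i$ it is injective for all flat algebras if and only if all primes $p\le (i+3)/2$ are invertible, and surjective if and only if all primes $p\le (i+2)/2$ are. For an individual algebra we express the first $p$-primary obstruction through Hochschild homology with Frobenius-twisted coefficients. This characterizes the algebras for which the two theories agree. In characteristic zero we also find the smallest truncation of the symmetric category that computes a given degree, and we answer three questions of Ault and Fiedorowicz.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{S1}

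Cyclic homology is functor homology over Connes' cyclic category. Fiedorowicz and Loday \cite{FL} placed that category in the family of crossed simplicial groups, and Fiedorowicz \cite{F} found that another member of the family, the symmetric category $\Delta S$, also yields an invariant of algebras. An algebra $A$ over a commutative ring $k$ determines a covariant functor $\Bs A\colon [r]\mapsto A^{\otimes(r+1)}$ on $\Delta S$, and its \emph{symmetric homology} is
\[
\HS_*(A)=\Tor^{\Delta S}_*(k,\Bs A).
\]
The theory was developed in \cite{AF,Au1,Au2}.

A second invariant comes from representation theory. Let $(A)_n$ be the coordinate ring of the scheme of $n$-dimensional representations of $A$, and let $\rho\colon A\to M_n((A)_n)$ be the universal representation. The \emph{representation homology} of \cite{BKR} is
\[
\HR_*(A,k^n)=\pi_*[(R)_n],
\]
where $R\to A$ is a semi-free simplicial resolution. For flat $A$, Berest and Ramadoss constructed a map of graded algebras $\HS_*(A)\to\HR_*(A,k)$. They proved that it is bijective when $k$ is a field of characteristic zero \cite[Theorem 1.1]{BR1}, and noted that it is not bijective for $\Z[x]$.

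Two recent papers explain this failure. Angelini-Knoll, Chan, Gerhardt, Merling and P\'eroux \cite{ACGMP} identify topological symmetric homology with the free $E_\infty$-algebra on an $E_1$-algebra. Berest and Ramadoss \cite{BR2} prove the algebraic version for flat algebras over any ring, together with the two Ault--Fiedorowicz conjectures treated in \cite{BR1}. They also show that the comparison with $\HR_*(A,k)$ is an equivalence for all $A$ if and only if $k$ is a $\Q$-algebra \cite[Proposition 6.11]{BR2}. That statement concerns all algebras and all degrees at once. Our aim is to decide in which degrees, and for which algebras, the two theories agree, and to do so in every dimension $n$.

Let $\Delta S_+$ be $\Delta S$ with an initial object adjoined. Let $\underline C$ be the $k$-linear dual of the functor $\Bs M_n(k)$ on $\Delta S_+$, and put
\[
\HS_*(A,k^n)=\Tor_*^{\Delta S_+}(\underline C,\Bs A).
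\]
For $n=1$ this is $\HS_*(A)$, by \cite[Theorem 31]{Au1}. The underived tensor product was related to representation schemes by Kassabov and Patotski \cite[Section 5]{KP}. For flat $A$ we construct a map of graded commutative algebras
\[
\SR_*\colon \HS_*(A,k^n)\longrightarrow \HR_*(A,k^n),
\]
which for $n=1$ is the map of \cite{BR1}.

\begin{theorem}\label{T1}
Let $k$ be a commutative ring and $i\ge0$.
\begin{enumerate}
\item[(a)] $\SR_i$ is injective for all $n$ and all flat $k$-algebras $A$ if and only if every prime $p\le (i+3)/2$ is invertible in $k$.
\item[(b)] $\SR_i$ is surjective for all $n$ and all flat $k$-algebras $A$ if and only if every prime $p\le (i+2)/2$ is invertible in $k$.
\end{enumerate}
When the condition on $k$ fails, there is a counterexample with $n=1$ and with $A$ finitely presented and free as a $k$-module.
\end{theorem}

In particular, in characteristic zero $\HR_*(A,k^n)$ is functor homology over $\Delta S_+$ for every $n$.

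To treat one algebra at a time, let $\Gamma_*=\Gamma_*(A,k^n)$ be the homology of the fibre of the comparison map. There is an exact sequence
\begin{equation}\label{les}
\cdots\to\HR_{i+1}(A,k^n)\to\Gamma_i\to\HS_i(A,k^n)\xrightarrow{\SR_i}\HR_i(A,k^n)\to\Gamma_{i-1}\to\cdots.
\end{equation}
Each $\Gamma_i$ has finite exponent (Lemma~\ref{exponent}), so it is the sum of its $p$-primary parts $\Gamma_i\{p\}$. For a prime $p$, put $\Phi_p=(A)_n/p(A)_n$. Raising the entries of $\rho$ to the $p$-th power gives a ring map $A\to M_n(\Phi_p)$, which makes $M_n(\Phi_p)$ an $A$-bimodule. With $\Omega^1A=\ker(A\otimes A\to A)$, define
\[
T^{(p)}_j=\Tor_j^{A^e}\bigl(M_n(\Phi_p),\,\Omega^1A\bigr).
\]
This is the Hochschild homology group $\HH_{j+1}(A,M_n(\Phi_p))$ if $j\ge1$ or $n=1$. The group $T_0^{(p)}$ is the Frobenius pullback of the module of K\"ahler differentials of $\Phi_p$ over $k$.

\begin{theorem}\label{T2}
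Let $A$ be a flat algebra over a commutative ring $k$, let $n\ge 1$ and $c\ge0$, and let $p$ be a prime. If $T_j^{(p)}=0$ for all $j<c$, then
\[
\Gamma_i\{p\}=0\quad\text{for } i<c+2p-3,\qquad\qquad \Gamma_{c+2p-3}\{p\}\cong T^{(p)}_c .
\]
Consequently, $\SR_*$ is an isomorphism for $A$ if and only if $T_j^{(p)}=0$ for all $j\ge0$ and all primes $p$.
\end{theorem}

The theorem of \cite{BR1} is the case in which $n=1$ and $k$ is a field of characteristic zero, so that every $\Phi_p$ vanishes. The proof of Theorem~\ref{T2} describes the whole difference between the two theories in characteristic $p$: it is assembled from Frobenius twists of the cotangent complex of the derived representation scheme (Proposition~\ref{DL}).

\begin{corollary}\label{C1}
\textup{(a)} For a group algebra $k[G]$ and $n=1$, the map $\SR_*$ is an isomorphism if and only if $\widetilde H_*(G;\F_p)=0$ for every prime $p$ that is not invertible in $k$.

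\textup{(b)} For a finitely generated algebra $A$ over a field $k$ of positive characteristic, $\SR_*$ is an isomorphism if and only if $(A)_n$ is \'etale over $k$ and $\HR_i(A,k^n)=0$ for all $i>0$.
\end{corollary}

\begin{remark}
For group algebras and $n=1$, the map $\SR_*$ comes from the stable Hurewicz map of $BG$ (see \cite[Remark 1.2]{BR1}). The number $2p-3$ is then the familiar first stable stem with $p$-torsion, and \eqref{les} is an analogue of J.~H.~C.~Whitehead's exact sequence. For any flat algebra and $n=1$ it ends with
\[
\HS_2(A)\to\HR_2(A,k)\to\HH_1(A,\Phi_2)\to\HS_1(A)\to\HR_1(A,k)\to0 .
\]
\end{remark}

The theorem of \cite{BR1} can also be sharpened in characteristic zero. Let $\Delta S_{\le m}$ be the full subcategory on $[0],\dots,[m-1]$, which involves only $A,\dots,A^{\otimes m}$. By \cite{AF,VZ}, about $3i/2$ tensor factors suffice to compute $\HS_i$. We find the exact number.

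\begin{theorem}\label{T3}
Let $k$ be a field of characteristic zero, $i\ge0$ and $m\ge1$. The natural map
\[
\Tor_i^{\Delta S_{\le m}}(k,\Bs A)\longrightarrow\HR_i(A,k)
\]
is an isomorphism for all $A$ if and only if $\,m\ge i+\tfrac12\bigl(1+\sqrt{8i+17}\,\bigr)$.
\end{theorem}

Truncations are controlled by finite complexes $\Sym_*^{(N-1)}$, $N\ge1$, introduced in \cite{AF} and recalled in Section~\ref{S2.3}. Ault and Fiedorowicz computed their homology for $N\le 8$ and asked three questions. Is the homology always torsion-free? Are the underlying spaces wedges of spheres? Does $H_i$ vanish whenever $\binom{N-i}{2}>i$? (This is their range, rewritten.) They observed that the last bound would be optimal. Vre\'cica and \v Zivaljevi\'c \cite{VZ} proved vanishing for $i<\lfloor(2N-1)/3\rfloor$ and showed that this is sharp over $\Z$ when $N=3q+2$, $q\ge 1$. Their result already rules out the proposed bound over $\Z$. We prove that it holds rationally.

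\begin{theorem}\label{T4}
$H_i(\Sym_*^{(N-1)};\Q)\ne0$ if and only if $0\le i<N$ and $\binom{N-i}{2}\le i$.
\end{theorem}

\begin{corollary}\label{C2}
For every $q\ge4$, the group $H_{2q+1}(\Sym_*^{(3q+1)};\Z)$ is finite and nonzero. Hence the first two questions above have negative answers.
\end{corollary}

We do not determine the analogue of Theorem~\ref{T3} in positive characteristic, nor the best bound for the exponent of $\Gamma_i$.

Section~\ref{S2} constructs the comparison map and relates symmetric homology to complexes of linear forests. Section~\ref{S3.1} treats characteristic $p$, and Section~\ref{S3.2} deduces Theorem~\ref{T2}. Theorem~\ref{T1} is proved in Section~\ref{S3.3}, and Theorems~\ref{T3} and~\ref{T4} in Section~\ref{S3.4}.

\subsection*{Notation and conventions}
Algebras are associative and unital, ``flat'' means flat as a $k$-module, and $\otimes=\otimes_k$. A complex or simplicial module is \emph{$c$-connective} if its homology vanishes in degrees $<c$. The absolute Frobenius of a commutative $\F_p$-algebra $B$ is $F$. For a graded $B$-module $M$, we write $\Lambda_B(M)$ for the free graded commutative algebra on $M$; when $p=2$ this means the symmetric algebra.

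\section{Preliminaries}\label{S2}

\subsection{Symmetric homology with matrix coefficients}\label{S2.1}
We regard $\Delta S_+$ as the category of the sets $\underline r=\{1,\dots,r\}$, $r\ge0$, in which a morphism is a map with a linear order on each fibre. Then $\Bs A(\underline r)=A^{\otimes r}$, and a morphism multiplies along its ordered fibres. Put $C=M_n(k)^*$, so that $\underline C(\underline r)=C^{\otimes r}$. Since $C$ is $k$-free, the bar resolution of $\underline C$ is projective. Therefore $\HS_*(A,k^n)=\pi_*\cS(A)$, where
\[
\cS(A)_q=\bigoplus_{\underline r_0\to\cdots\to\underline r_q}C^{\otimes r_q}\otimes A^{\otimes r_0}.
\]

Let $D(V)=\bigoplus_r k[E\Sigma_r]\otimes_{\Sigma_r}V^{\otimes r}$ be the Barratt--Eccles monad. The construction of \cite{Au2} for $n=1$ makes $\cS(A)$ a $D$-algebra for every $n$, as follows. A simplex $(\sigma_0,\dots,\sigma_q)$ of $E\Sigma_r$ acts on $r$ strings by forming their disjoint union, the $r$ sets at place $v$ being arranged in the order $\sigma_v$. The tensors in $A$ are concatenated in the order $\sigma_0$, and those in $C$ in the order $\sigma_q$. This respects faces because $\underline C$ and $\Bs A$ are symmetric monoidal functors. The formula
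\[
(c_1\otimes\dots\otimes c_r)\otimes(a_1\otimes\dots\otimes a_r)\longmapsto\prod_u c_u(\rho(a_u))
\]
defines a natural surjection of $D$-algebras $\varepsilon\colon\cS(A)\to(A)_n$ with constant target.

For $n=1$ the next lemma is known; see \cite{F,Au1} and \cite[Section 2]{BR2}.

\begin{lemma}\label{free}
Let $R=TV$, where $V$ is a free $k$-module. Let $Y$ be the basis of $C\otimes V$ formed by the matrix entries of a basis of $V$. The map of $D$-algebras $D(C\otimes V)\to\cS(R)$ is a weak equivalence. Thus
\[
\HS_t(R,k^n)\cong\bigoplus_r H_t\bigl(\Sigma_r,(C\otimes V)^{\otimes r}\bigr),
\]
and $\varepsilon$ identifies $\HS_0(R,k^n)$ with $(R)_n=k[Y]$.
\end{lemma}

\begin{proof}
Splitting words into letters gives
\[
\Bs R=\bigoplus_r k[\Delta S_+(\underline r,-)]\otimes_{\Sigma_r}V^{\otimes r}.
\]
So $\Bs R$ is induced from the groupoid $\Sigma$ of isomorphisms. The group $\Sigma_r$ acts freely on $\Delta S_+(\underline r,\underline s)$, so the bar resolution of $\underline C$ restricts to a projective resolution over $\Sigma$. It follows that the inclusion into $\cS(R)$ of the part spanned by strings of isomorphisms and by tensors in $V^{\otimes r}$ is a weak equivalence. This part is the isomorphic image of $D(C\otimes V)$.
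\end{proof}

\subsection{The comparison map and its fibre}\label{S2.2}
Let $A$ be flat, choose a semi-free simplicial resolution $R\to A$, and put $B=(R)_n$. By flatness, each map $R^{\otimes r}\to A^{\otimes r}$ is a weak equivalence, and hence so is $\cS(R)\to\cS(A)$. We define $\SR_*$ to be the map induced by $\varepsilon\colon\cS(R)\to B$. Let $\Gamma$ be the total complex of $\ker\varepsilon$ and $\Gamma_i=H_i(\Gamma)$. This gives \eqref{les}.

Write $\cH_t$ for the simplicial $B$-module $[s]\mapsto\HS_t(R_s,k^n)$. By Lemma~\ref{free} there is a spectral sequence
\begin{equation}\label{ss}
E^2_{s,t}=\pi_s\cH_t\ \Longrightarrow\ \Gamma_{s+t}\qquad(s\ge0,\ t>0).
\end{equation}
The complex $\Gamma$ consists of projective $k$-modules. For a commutative $k$-algebra $k'$, flatness makes $R\otimes k'$ a resolution of $A\otimes k'$, and $\Gamma\otimes k'$ is the corresponding complex for $A\otimes k'$.

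If $A$ is graded by a free commutative monoid of weights and equals $k$ in weight zero, we take $R$ graded, with generators of nonzero weight. All our constructions then split by weight.

\begin{lemma}\label{exponent}
The group $\Gamma_i$ is annihilated by $2!\,4!\cdots(2i)!$.
\end{lemma}

\begin{proof}
By Lemma~\ref{free}, $\HS_t(R_s,k^n)$ is a direct sum of groups $H_t(\prod_y\Sigma_{\alpha_y};k)$, one for each monomial $\prod y^{\alpha_y}$ in $Y$. Nakaoka \cite{N} proved that $H_u(\Sigma_r;\Z)\cong H_u(\Sigma_{2u};\Z)$ for $r\ge2u$. So $(2t)!$ annihilates $H_u(\Sigma_r;\Z)$ for $0<u\le t$ and all $r$. The K\"unneth and universal coefficient sequences split, so $(2t)!$ annihilates $\cH_t$ for $t>0$. Now apply \eqref{ss}.
\end{proof}

The next lemma is a form of the description of derived tangent spaces by Hochschild cohomology (cf.\ \cite{BKR}). The tensor product is taken along the map $B\to\Phi_p$ followed by $F$.

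\begin{lemma}\label{cotangent}
$T^{(p)}_j\cong\pi_j\bigl(\Omega^1_{B/k}\otimes_{B,F}\Phi_p\bigr)$.
\end{lemma}

\begin{proof}
Put $M=M_n(\Phi_p)$. The formula $\mu\otimes da\mapsto\operatorname{tr}(\mu\cdot d\rho(a))$ defines a natural map
\[
M\otimes_{R_s^e}\Omega^1R_s\longrightarrow\Omega^1_{B_s/k}\otimes_{B_s,F}\Phi_p .
\]
It is bijective, since both sides are free $\Phi_p$-modules on the matrix entries of the generators of $R_s$.

For a flat algebra $A'$ mapping to $A$, let $K(A')$ be the part of the Hochschild complex of $(A',M)$ in degrees $\ge1$, shifted down by one. It computes $\Tor_*^{A'^e}(M,\Omega^1A')$. Since $\Omega^1R_s$ is a free bimodule, $K(R_s)$ is a resolution of $M\otimes_{R_s^e}\Omega^1R_s$. Finally, the total complex of $K(R)$ is quasi-isomorphic to $K(A)$ by flatness.
\end{proof}

\subsection{Linear forests}\label{S2.3}
Let $U$ be a nonempty finite set. A \emph{linear forest} on $U$ is a set of arrows $u\to u'$ that divides $U$ into disjoint directed paths; isolated points count as paths. Let $P(U)$ be the poset of linear forests, including the empty one. Let $P_{\le m}(U)$ be the subposet of forests with at most $m$ paths.

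The linear forests are the faces of a simplicial complex $\cL(U)$, whose vertices are the arrows. This is the cycle-free chessboard complex of \cite{VZ}. For $|U|=N$, let $W_N$ be its augmented chain complex, graded by the number of arrows, so that $H_i(W_N)=\widetilde H_{i-1}(\cL(U))$. As observed in \cite{VZ}, $W_N\cong\Sym_*^{(N-1)}$.

The ordered fibres of a morphism $f\colon U\to\underline s$ form a linear forest $\phi(f)$. This defines functors
\[
\phi\colon (U\downarrow\Delta S)\to P(U),\qquad \phi\colon(U\downarrow\Delta S_{\le m})\to P_{\le m}(U).
\]

\begin{lemma}\label{poset}
Both functors, and their restrictions over any subposet, induce homotopy equivalences of nerves.
\end{lemma}

\begin{proof}
For each forest $H$ choose a surjection $e_H$ with $\phi(e_H)=H$. A morphism $e_H\to f$ exists exactly when $H\subseteq\phi(f)$, and it is then unique. So $H\mapsto e_H$ is left adjoint to $\phi$, and the adjunction restricts over any subposet.
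\end{proof}

Now let $E\subseteq X\times X$, and let $A=k\langle X\rangle/(xx':(x,x')\in E)$, graded by multidegree. Given a nonzero weight $\alpha$, choose a map $U\to X$ with $\alpha_x$ points over $x$, and let $\Sigma_\alpha$ be its automorphism group. Let $E_\alpha$ be the set of arrows of $U$ lying over pairs in $E$. Let $\cL_\alpha\subseteq\cL(U)$ be the subcomplex of forests contained in $E_\alpha$.

\begin{lemma}\label{monomial}
The weight $\alpha$ part of $\HS_*(A)$ is the hyperhomology of $\Sigma_\alpha$ with coefficients in the augmented chain complex $\widetilde C_{*-1}(\cL_\alpha;k)$.
\end{lemma}

\begin{proof}
The weight $\alpha$ part of $\Bs k\langle X\rangle$ is $k[\Delta S(U,-)]_{\Sigma_\alpha}$, and the action is free. The kernel of its map to $\Bs A$ is spanned by those $f$ for which $\phi(f)$ lies in the poset $Z$ of forests meeting $E_\alpha$. Hence $\cS(A)_\alpha$ is the complex of $\Sigma_\alpha$-coinvariants of the relative chains of the pair $(U\downarrow\Delta S,\ \phi^{-1}Z)$, on which $\Sigma_\alpha$ acts freely.

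The first member of the pair has an initial object. The second maps equivariantly to the face poset of $\cL_\alpha$ by $f\mapsto\phi(f)\cap E_\alpha$. This map is a homotopy equivalence, by Lemma~\ref{poset} and because $H\cap E_\alpha\subseteq H$ for $H\in Z$.
\end{proof}

\section{Proofs of Main Results}\label{S3}

\subsection{Symmetric homology in characteristic $p$}\label{S3.1}
In this subsection $k$ is an $\F_p$-algebra. We use two standard facts from \cite{May} and \cite[Chapter I]{CLM}.

First, the homotopy groups of a $D$-algebra carry natural additive Dyer--Lashof operations $Q^s$, and also $\beta Q^s$ if $p$ is odd. They satisfy the Cartan formulas, and no nonzero operation lowers degree. In degree zero, $Q^0$ is the $p$-th power.

Second, for a set $Y$, the mod $p$ homology of
\begin{equation}\label{space}
\coprod_r E\Sigma_r\times_{\Sigma_r}Y^r
\end{equation}
is the free graded commutative algebra on the classes $y$ and $Q^Iy$, for $y\in Y$ and $I\in\cI$ \cite[Theorem I.4.1]{CLM}. Here $\cI$ is the set of nonempty admissible sequences satisfying the excess condition for a class of degree zero. Each $Q^I$ is a composite of $\ell(I)\ge1$ operations with $s>0$, and has degree $d(I)\ge2p-3$. The only one of degree $2p-3$ is $\beta Q^1$ for odd $p$, and $Q^1$ for $p=2$. The only one of degree $2p-2$ is $Q^1$ for odd $p$, and $Q^2$ for $p=2$.

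These facts describe the symmetric homology of a free algebra in terms of a basis. We need a description that is natural for all algebra maps.

\begin{proposition}\label{DL}
Let $R$ be a free $k$-algebra, $B=(R)_n$, and $J=\HS_{>0}(R,k^n)$. There are isomorphisms
\[
J/J^2\cong\bigoplus_{I\in\cI}(F^{\ell(I)})^*\Omega^1_{B/k}\,[d(I)],\qquad\quad
\bigoplus_{q\ge0}J^q/J^{q+1}\cong\Lambda_B(J/J^2),
\]
natural with respect to all homomorphisms of free algebras.
\end{proposition}

\begin{proof}
By Lemma~\ref{free}, $\HS_*(R,k^n)$ is the free graded commutative algebra over $B=k[Y]$ on the classes $Q^Iy$. So these classes form a basis of $J/J^2$, and the natural map $\Lambda_B(J/J^2)\to\bigoplus J^q/J^{q+1}$ is bijective.

Let $\theta$ be $Q^s$ or $\beta Q^s$ with $s>0$, and let $a,b\in B$ and $u\in J$. The Cartan formulas give $\theta(J^2)\subseteq J^2$ and
\[
\theta(ab)\equiv a^p\,\theta b+b^p\,\theta a,\qquad \theta(au)\equiv a^p\,\theta u\pmod{J^2}.
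\]
By induction on $\ell=\ell(I)$,
\[
Q^I(ab)\equiv a^{p^\ell}Q^Ib+b^{p^\ell}Q^Ia\pmod{J^2}.
\]
Moreover, $Q^I$ is additive, and it vanishes on $k$ by naturality for the unit $k\to\cS(R)$. Thus $Q^I$ is a $k$-derivation from $B$ to $J/J^2$, on which $B$ acts through $F^\ell$. It induces a natural $B$-linear map $(F^\ell)^*\Omega^1_{B/k}\to J/J^2$ sending $1\otimes dy$ to $Q^Iy$. The sum of these maps takes a basis to a basis.
\end{proof}

We return to a resolution $R\to A$ and apply this in each simplicial degree. Then $\cH_t$ has a finite filtration by the simplicial modules $(J^q)_t$, and the graded pieces depend only on $B$.

\begin{proposition}\label{conn}
Suppose that $T_j^{(p)}=0$ for $j<c$. Then $(J^q)_t$ is $c$-connective for all $q\ge1$ and all $t$. In particular, so is $\cH_t$ for $t>0$. Furthermore, $\cH_t=0$ for $0<t<2p-3$, and $\pi_c\cH_{2p-3}\cong T_c^{(p)}$.
\end{proposition}

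\begin{proof}
Put $\Phi=\Phi_p=\pi_0B$ and $N=\Omega^1_{B/k}\otimes_{B,F}\Phi$. If $M$ is a degreewise free simplicial $B$-module, there is a spectral sequence $\Tor^{\pi_*B}(\pi_*M,\Phi)\Rightarrow\pi_*(M\otimes_B\Phi)$ \cite[II.6]{Q}. It shows that $M$ and $M\otimes_B\Phi$ have the same first nonzero homotopy group, in the same degree.

Take $M=(J^q/J^{q+1})_t$ with $q\ge1$. By Proposition~\ref{DL}, $M\otimes_B\Phi=\Psi(N)$, where $\Psi$ is the degree $t$ part of the functor
\[
N'\longmapsto\Lambda_\Phi^q\Bigl(\bigoplus_{I\in\cI}(F^{\ell(I)-1})^*N'\,[d(I)]\Bigr),
\]
applied in each simplicial degree. Note that $\Psi(0)=0$.

The simplicial $\Phi$-module $N$ is degreewise free, and it is $c$-connective by Lemma~\ref{cotangent}. By the Dold--Kan correspondence it is therefore simplicially homotopy equivalent to a module that is zero in degrees $<c$. Functors applied degreewise preserve simplicial homotopies. Hence $\Psi(N)$ is $c$-connective, and so is $M$. This proves the first assertion, since $(J^q)_t=0$ for $q>t$.

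Finally, Proposition~\ref{DL} gives $\cH_t=0$ for $0<t<2p-3$ and $\cH_{2p-3}\cong F^*\Omega^1_{B/k}$. Thus $\pi_c\cH_{2p-3}=\pi_cN=T_c^{(p)}$.
\end{proof}

\subsection{The first obstruction}\label{S3.2}
Now $k$ is again an arbitrary commutative ring.

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $d=2p-3$, $m=c+d$ and $\bar k=k/pk$. A bar will denote the objects attached to the $\bar k$-algebra $A\otimes\bar k$. By Lemma~\ref{cotangent}, the groups $T_j^{(p)}$ are the same for $A$ and $A\otimes\bar k$. So Proposition~\ref{conn} and \eqref{ss} give
\begin{equation}\label{modp}
H_i(\Gamma\otimes\bar k)=0\quad(i<m),\qquad H_m(\Gamma\otimes\bar k)\cong T_c^{(p)} .
\end{equation}

Suppose that $\Gamma_j\{p\}=0$ for $j<i$, and let $L$ be a $k$-module killed by a power of $p$. The K\"unneth spectral sequence for $\Gamma$ localized at $p$ gives $H_i(\Gamma\otimes L)=\Gamma_i\{p\}\otimes L$. By Lemma~\ref{exponent}, $\Gamma_i\{p\}$ is zero if its reduction modulo $p$ is zero. Induction on $i$ and \eqref{modp} now show that $\Gamma_i\{p\}=0$ for $i<m$, and that $G=\Gamma_m\{p\}$ satisfies $G/pG\cong T_c^{(p)}$.

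It remains to prove that $pG=0$. Put $L=pk/p^2k$. The sequence $0\to L\to k/p^2k\to\bar k\to0$ yields an exact sequence
\[
H_{m+1}(\Gamma\otimes\bar k)\xrightarrow{\ \delta\ }H_m(\Gamma\otimes L)\longrightarrow G/p^2G\longrightarrow G/pG .
\]
If $\delta$ is surjective, then $pG=p^2G$, and so $pG=0$ by Lemma~\ref{exponent}.

The connecting map also exists for each $R_s$ separately. It induces a map from the spectral sequence \eqref{ss} of $\Gamma\otimes\bar k$ to that of $\Gamma\otimes L$, lowering $t$ by one. Since $\bar\cH_t$ is degreewise free over $\bar k$, the two $E^2$-terms are $\pi_s\bar\cH_t$ and $\pi_s(\bar\cH_t\otimes_{\bar k}L)$. Both vanish unless $s\ge c$ and $t\ge d$. Hence $\pi_c\bar\cH_{d+1}$ consists of permanent cycles, and $H_m(\Gamma\otimes L)=\pi_c(\bar\cH_d\otimes_{\bar k}L)$. So it suffices to show that
\[
\delta\colon\bar\cH_{d+1}\longrightarrow\bar\cH_d\otimes_{\bar k}L
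\]
is surjective on $\pi_c$.

In each simplicial degree, $\delta(\lambda z)=\beta z\otimes p\lambda$, where $\lambda\in\bar k$, $z$ is a mod $p$ homology class of \eqref{space}, and $\beta$ is the Bockstein. The Bockstein is a derivation and vanishes in degrees $\le d$. Hence $\delta$ is $\bar B$-linear and kills $(J^2)_{d+1}$. Also $\beta$ takes the generator of degree $d+1$ attached to $y$ to the generator of degree $d$ attached to $y$; for $p=2$ this is the relation $\beta Q^2y=Q^1y$. Therefore $\delta$ is the composite
\[
\bar\cH_{d+1}\longrightarrow(J/J^2)_{d+1}\cong F^*\Omega^1_{\bar B/\bar k}\cong\bar\cH_d\longrightarrow\bar\cH_d\otimes_{\bar k}L ,
\]
whose last arrow is induced by the surjection $\bar k\to L$, $1\mapsto p$. The first arrow is onto on $\pi_c$, because its kernel is $c$-connective by Proposition~\ref{conn}. The last is onto on $\pi_c$, because $\pi_c(\bar\cH_d\otimes_{\bar k}L)=(\pi_c\bar\cH_d)\otimes_{\bar k}L$. This proves $G\cong T_c^{(p)}$.

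The final assertion of the theorem follows from \eqref{les} and Lemma~\ref{exponent}.
\end{proof}

\begin{remark}
The proof uses only the resolution $R$. It applies to every simplicial algebra if $T_j^{(p)}$ is defined by the formula of Lemma~\ref{cotangent} and symmetric homology is computed from $R$. For $n=1$ this is the animated symmetric homology of \cite{BR2}, for which no flatness hypothesis is needed.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{C1}]
(a) Here $\Phi_p=(k/pk)[G_{\ab}]$ is a symmetric bimodule, so $T_j^{(p)}=H_{j+1}(G;\F_p)\otimes_{\F_p}\Phi_p$. The ring $\Phi_p$ is zero exactly when $p$ is invertible in $k$.

(b) Let $p$ be the characteristic and $\Phi=(A)_n$. The $\Phi$-module $\Omega^1_{\Phi/k}$ is finitely generated. So its Frobenius pullback $T_0^{(p)}$ vanishes if and only if $\Omega^1_{\Phi/k}=0$, that is, if and only if $\Phi$ is \'etale.

In that case $\Phi$ is a finite product of fields, and its Frobenius is faithfully flat. All the $T_j^{(p)}$ then vanish if and only if $\Omega^1_{B/k}\otimes_B\Phi$ is acyclic. By the transitivity triangle, this means that the cotangent complex of $B\to\Phi$ vanishes. A map of simplicial commutative rings that is bijective on $\pi_0$ has zero cotangent complex if and only if it is a weak equivalence \cite[Section 25.3.6]{Lu}.
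\end{proof}

\subsection{The exact range}\label{S3.3}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Theorem~\ref{T2} with $c=0$, we have $\Gamma_i\{p\}=0$ if $i<2p-3$. The same holds if $p$ is invertible in $k$. By \eqref{les}, $\SR_i$ is injective when $\Gamma_i=0$ and surjective when $\Gamma_{i-1}=0$. This proves both ``if'' statements.

For the converses, let $n=1$ and let $p$ be a prime that is not invertible in $k$. We need examples of non-injectivity in every degree $\ge2p-3$, and of non-surjectivity in every degree $\ge2p-2$.

\smallskip
\emph{Step 1: injectivity fails in degree $2p-3$.} For $A=k[x]$ the groups $\HR_i$ vanish for $i>0$. Hence $\HS_{2p-3}(A)=\Gamma_{2p-3}$, which contains $T_0^{(p)}\cong(k/pk)[x]\neq0$.

\smallskip
\emph{Step 2: surjectivity fails in degree $2p-2$.} Put $r=2p-1$ and
\[
A=k\langle x,a_1,\dots,a_r,b_1,\dots,b_r\rangle\big/(a_jx,\ xb_j:\ 1\le j\le r).
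\]
Let $\alpha$ be the weight of the monomial $x^pa_1\cdots a_rb_1\cdots b_r$. The arrows in $E_\alpha$ go from the $a_j$ to the $p$ copies of $x$, and from those copies to the $b_j$. They form no directed cycles. A linear forest in $E_\alpha$ is thus an arbitrary pair of partial matchings, and $\cL_\alpha$ is the join of two $p\times r$ chessboard complexes.

The $p\times r$ chessboard complex is $(\nu-2)$-connected, where $\nu=\min\{p,r,\lfloor(p+r+1)/3\rfloor\}$ \cite{BLVZ}. Here $\nu=p$, so $\cL_\alpha$ is $(2p-2)$-connected. Lemma~\ref{monomial} gives
\[
\HS_i(A)_\alpha=0\qquad(i\le 2p-1).
\]

On the other hand, $\Gamma_{2p-3}\{p\}\cong F^*\Omega^1_{\Phi_p/k}$, compatibly with weights if $F^*db$ is given $p$ times the weight of $b$. This $\Phi_p$-module has generators $F^*dx$, $F^*da_j$, $F^*db_j$ and relations
\[
a_j^p\,F^*dx+x^p\,F^*da_j=0,\qquad b_j^p\,F^*dx+x^p\,F^*db_j=0 .
\]
Each relation has weight $p>1$ in some $a_j$ or $b_j$, so none contributes to weight $\alpha$. The weight $\alpha$ part is therefore free over $k/pk$ on $a_1\cdots a_rb_1\cdots b_r\,F^*dx$. By \eqref{les}, $\HR_{2p-2}(A,k)_\alpha\ne0$, although $\HS_{2p-2}(A)_\alpha=0$.

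\smallskip
\emph{Step 3: raising the degree.} Let $A$ be a quadratic monomial algebra, such as those in Steps 1 and 2. Let $A'=k\langle y,z\rangle/(yz,zy)$, and choose graded resolutions $R$ and $R'$. The free product $R*R'$ resolves $A*A'$, because a free product of augmented algebras is the direct sum of the alternating tensor products of their augmentation ideals. By Lemma~\ref{free}, multiplication
\[
\cS(R)\otimes\cS(R')\longrightarrow\cS(R*R')
\]
is a weak equivalence. It is compatible with $\varepsilon$ and with the isomorphism $R_{\ab}\otimes R'_{\ab}\cong(R*R')_{\ab}$.

Consider the weight $\alpha'$ of $yz$. No monomial of this weight in the generators of $R'_s$ has a repeated factor. So $\cS(R')_{\alpha'}\to(R'_{\ab})_{\alpha'}$ is a weak equivalence, by Lemma~\ref{free}. Since $\cL_{\alpha'}$ consists of two points, Lemma~\ref{monomial} shows that both sides are homotopy equivalent to $k[1]$. Hence $\SR_{i+1}$ for $A*A'$ in weight $\alpha+\alpha'$ is isomorphic to $\SR_i$ for $A$ in weight $\alpha$. Iterating gives the required examples in all higher degrees.
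\end{proof}

\subsection{Truncations in characteristic zero}\label{S3.4}
The vanishing half of Theorem~\ref{T4} is an estimate for a combinatorial Laplacian, in the spirit of Garland \cite{G} and of Aharoni, Berger and Meshulam \cite{ABM}. The Laplacians of ordinary chessboard complexes were studied by Friedman and Hanlon \cite{FH}.

\begin{proof}[Proof of Theorem~\ref{T4}]
The complex $W_N$ lives in degrees $0\le i<N$. A forest with $i$ arrows has $j=N-i$ paths.

\smallskip
\emph{Vanishing.} Use real coefficients, and make the oriented forests orthonormal. We claim that every chain $f$ of degree $i$ satisfies
\begin{equation}\label{lap}
\|\partial f\|^2+\|\partial^*f\|^2\ \ge\ \bigl(j(j-1)-2i\bigr)\,\|f\|^2 .
\end{equation}
If $\binom j2>i$, this excludes nonzero harmonic chains, and so $H_i=0$.

Let $H$ run over the forests with $i-1$ arrows, each with a fixed orientation. The arrows that can be added to $H$ correspond to the ordered pairs $e=(P,P')$ of distinct paths of $H$: join the end of $P$ to the start of $P'$. Put $f^H_e=\langle f,e\wedge H\rangle$, so that $\sum_{H,e}(f^H_e)^2=i\|f\|^2$. Call two distinct such arrows \emph{compatible} if both can be added to $H$ at once. A forest with $j$ paths lies in exactly $j(j-1)$ forests with one more arrow. Expanding the squares gives
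\begin{align*}
\|\partial f\|^2&=i\|f\|^2+\sum_H\ \sum_{e\ne e'}f^H_ef^H_{e'},\\
\|\partial^*f\|^2&=j(j-1)\|f\|^2-\sum_H\ \sum_{e,e'\text{ compatible}}f^H_ef^H_{e'},
\end{align*}
where the inner sums are over ordered pairs. When we add these, only the incompatible pairs remain.

Two distinct arrows are incompatible in exactly three mutually exclusive cases: they have the same first path, the same second path, or the same unordered pair of paths. Each of these conditions defines an equivalence relation $\sim$, and for each of them
\[
\sum_{e\sim e',\ e\ne e'}f^H_ef^H_{e'}=\sum_{\text{classes }\kappa}\Bigl(\sum_{e\in\kappa}f^H_e\Bigr)^2-\sum_e(f^H_e)^2\ \ge\ -\sum_e(f^H_e)^2 .
\]
The incompatible pairs therefore contribute at least $-3i\|f\|^2$. This proves \eqref{lap}.

\smallskip
\emph{Nonvanishing.} As noted in \cite{AF}, this is detected by the sign representation; we include the calculation. Cut the word $12\cdots N$ into consecutive paths of lengths $\ell_1,\dots,\ell_j$, and order the arrows from left to right. Let $t_{\ell_1}\cdots t_{\ell_j}$ be the image of this forest in $W_N\otimes_{\Sigma_N}\mathrm{sgn}$, with rational coefficients.

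Exchanging adjacent factors $t_a$ and $t_b$ multiplies it by $(-1)^{(a-1)(b-1)+ab}=(-1)^{a+b-1}$. So it vanishes if two lengths coincide. A forest whose paths have distinct lengths has trivial stabilizer. Thus the partitions of $N$ into distinct parts index a basis.

The differential is a signed sum of terms in which one factor $t_\ell$ is replaced by $\sum_{a+b=\ell}(-1)^{a-1}t_at_b$. In this sum the terms $(a,b)$ and $(b,a)$ cancel, and $t_at_a=0$. So the differential is zero. Hence $H_i(W_N;\Q)\ne0$ whenever $N$ is a sum of $j$ distinct positive integers. This happens when $N\ge\binom{j+1}{2}$, that is, when $\binom j2\le i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Vre\'cica and \v Zivaljevi\'c \cite{VZ} prove that, for $|U|=3q+2$ and $q\ge1$, the complex $\cL(U)$ is $(2q-1)$-connected but not $2q$-connected. By the Hurewicz theorem, $H_{2q+1}(W_{3q+2};\Z)\ne0$. For $q\ge4$ we have $\binom{q+1}{2}>2q+1$, so this finitely generated group is finite by Theorem~\ref{T4}.
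\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Theorem~\ref{T1} we may replace $\HR_i(A,k)$ by $\HS_i(A)$. The inequality in the theorem is equivalent to
\begin{equation}\label{cond}
m>i\quad\text{and}\quad\binom{m-i}{2}>i+1 .
\end{equation}

Assume \eqref{cond}. Theorem~\ref{T4} gives $H_u(W_N;k)=0$ for all $N>m$ and $u\le i+1$. Consider the relative chain complex
\[
K(U)=C_*(U\downarrow\Delta S,\ U\downarrow\Delta S_{\le m};\,k).
\]
As a functor of $U$ it is a complex of projective right $\Delta S$-modules. The complex $K\otimes_{\Delta S}\Bs A$ is the cofibre of the map from the truncated bar complex to the full one. By Lemma~\ref{poset}, $K(U)$ computes $H_*(P(U),P_{\le m}(U))$.

The poset $P_{\le N}(U)$ is obtained from $P_{\le N-1}(U)$ by adding minimal elements, namely the forests with $N$ paths. The elements strictly above such a forest are the nonempty linear forests on its set of paths. Hence $H_u(P_{\le N}(U),P_{\le N-1}(U))$ is a sum of copies of $H_u(W_N;k)$. It follows that $K$ is exact in degrees $\le i+1$. As $K$ is a bounded below complex of projectives, $K\otimes_{\Delta S}\Bs A$ is exact in those degrees too. So the map is an isomorphism in degree $i$.

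Suppose next that $m\le i$. Take $N=i+1$ and $A=k\langle x_1,\dots,x_N\rangle/(x_ux_v:\text{all }u,v)$. In the weight of $x_1\cdots x_N$, the functor $\Bs A$ vanishes on $\Delta S_{\le m}$. But by Lemma~\ref{monomial} and Theorem~\ref{T4}, $\HS_i(A)$ in this weight is $H_i(W_{i+1};k)\ne0$. So the map is not surjective.

Finally, suppose that $m>i$ and $\binom{m-i}{2}\le i+1$. Take the free algebra on a set $U$ of $m+1$ generators. The multilinear part of $\Bs A$ is $k[\Delta S(U,-)]$. By Lemma~\ref{poset}, the map in this weight is $H_i(P_{\le m}(U))\to H_i(P(U))$. Here $P(U)$ is contractible and $P_{\le m}(U)$ is the face poset of $\cL(U)$. The kernel is therefore $H_{i+1}(W_{m+1};k)$, which is nonzero by Theorem~\ref{T4}. So the map is not injective.
\end{proof}

\end{document}
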